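# The iteration complexity of randomized block Krylov low-rank approximation for every block size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the worst-case number of iterations that randomized block Krylov iteration needs for a rank-$k$ approximation with any block size $b\le k$. The bound has no condition number and depends only on the gaps $\sigma_i^2-\sigma_{i+b}^2$. This proves the convergence bounds conjectured by Chen, Epperly, Meyer, Musco and Rao, in a stronger form that also improves the known bound for $b=1$. We also bound the smallest singular value of a square random block Krylov matrix, with the optimal power of the $b$-th order gap.

## 1. Introduction

Let $A\in\mathbb R^{n\times d}$. Let $M=AA^\top$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ and orthonormal eigenvectors $u_1,\dots,u_n$. *Randomized block Krylov iteration* (RBKI) draws a standard Gaussian matrix $G\in\mathbb R^{n\times b}$ and computes an orthonormal basis $Z$ of
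$$\mathcal K_q=\operatorname{range}[G,\ MG,\ \dots,\ M^{q-1}G].$$
It returns $\hat A=Z[\![Z^\top A]\!]_k$, where $[\![\cdot]\!]_k$ denotes a best rank-$k$ approximation. The cost is $O(bq)$ matrix–vector products. We assume exact arithmetic.

Let $y_i,\hat v_i$ be the left and right singular vectors of $\hat A$. We call $\hat A$ **$\varepsilon$-accurate** if
$$\|A-\hat A\|\le(1+\varepsilon)\|A-[\![A]\!]_k\|$$
in both the spectral and Frobenius norms, and, for all $i\le k$,
$$\big|\|A\hat v_i\|^2-\lambda_i\big|\le\varepsilon\lambda_{k+1},\qquad \big|\|A^\top y_i\|^2-\lambda_i\big|\le\varepsilon\lambda_{k+1}.$$
This includes all the requirements of [1, Problem 1.1].

### 1.1 Previous results

Put $t=\lceil k/b\rceil$, $\kappa=\lambda_1/\lambda_{k-1}$ and $\mathrm{gap}_b=\min_{i\le k-b}(\lambda_i-\lambda_{i+b})/\lambda_i$. Let $\delta$ be the failure probability.

- For $b=k$ and constant $\delta$, Musco and Musco [2] showed that $q=O(\varepsilon^{-1/2}\log n)$ suffices.
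- For $b=1$, Meyer, Musco and Musco [3] obtained $q=O\big(\frac{k}{\sqrt\varepsilon}\log\frac1{\mathrm{gap}_1}+\frac1{\sqrt\varepsilon}\log\frac n{\varepsilon\delta}\big)$. Their bound for general $b$ depends on $\mathrm{gap}_b$, but needs $\tilde O(b(k-b+1)/\sqrt\varepsilon)$ products.
- Chen, Epperly, Meyer, Musco and Rao [1] proved a bound whose cost is linear in $k$, up to logarithms, for every $b$:
$$q=O\Big(\frac t{\sqrt\varepsilon}\log\frac{\kappa}{\mathrm{gap}_1}+\frac1{\sqrt\varepsilon}\log\frac n{\varepsilon\delta}\Big).\tag{1}$$
Here $\kappa$ and $\mathrm{gap}_1$ refer to the top $bt$ eigenvalues.

To my knowledge, (1) is the best known bound of this kind. It is vacuous if even one leading eigenvalue is repeated. Its authors conjectured that $\kappa/\mathrm{gap}_1$ can be replaced by $1/\mathrm{gap}_b$ [1, §5]. Shao [4] gave a structural bound involving a $b$-th order gap, but it contains random factors whose size is only conjectured. Lower bounds for general matrix–vector algorithms appear in [5, 6, 7]; they address a different question from the joint dependence on block size and gaps.

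### 1.2 New results

For $b\le\ell<\operatorname{rank}A$, define
$$\Delta_\ell=\min_{i\le \ell-b}\frac{\lambda_i-\lambda_{i+b}}{\lambda_{\ell+1}},\qquad 
\Phi(t,\gamma,\Delta)=t+\frac t{\sqrt\gamma}\log\Big(1+\sqrt{\frac{\gamma}{t\Delta}}\Big),$$
with $\Delta_\ell=\infty$ if $b=\ell$. The denominator is $\lambda_{\ell+1}$, so $\Delta_k\ge\mathrm{gap}_b$. Throughout, $\varepsilon\in(0,1]$, $\delta\in(0,1)$, and $C$ is a sufficiently large absolute constant.

**Theorem 1 (upper bound).** *Let $1\le b\le k<\operatorname{rank}A$, $t=\lceil k/b\rceil$ and $\Delta_k>0$. RBKI is $\varepsilon$-accurate with probability at least $1-\delta$ whenever*
$$q\ \ge\ C\left(t+\frac t{\sqrt\varepsilon}\log\Big(1+\sqrt{\frac{\varepsilon}{t\Delta_k}}\Big)+\frac{\log(n/\delta)}{\sqrt\varepsilon}\right).$$

**Theorem 2 (gap-dependent bound).** *Let $1\le b\le k\le\ell<\operatorname{rank}A$ and $\Delta_\ell>0$. Suppose $\lambda_k\ge(1+\gamma)\lambda_{\ell+1}$ with $\gamma\in(0,1]$. RBKI is $\varepsilon$-accurate with probability at least $1-\delta$ whenever*
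$$q\ge C\Big(\Phi(\lceil \ell/b\rceil,\gamma,\Delta_\ell)+\gamma^{-1/2}\log\frac n{\varepsilon\delta}\Big).$$

**Theorem 3 (Theorem 1 is sharp).** *Let $1\le b<k$, $t=\lceil k/b\rceil$, $0<\Delta<\infty$ and $\Phi=\Phi(t,\varepsilon,\Delta)$. For every $n\ge C(k\Phi/\varepsilon)^4$ there is an $n\times n$ matrix $A$ with $\Delta_k=\Delta$ such that, with probability at least $0.9$,*
$$\|A-\hat A\|_2>(1+\varepsilon)\|A-[\![A]\!]_k\|_2\qquad\text{for all }\ q<\frac1{21}\Big(\Phi+\frac{\log n}{\sqrt\varepsilon}\Big).$$

The lower bound concerns RBKI, the spectral norm and constant failure probability. The upper bounds have the following consequences.

1. **The conjectured convergence bounds hold.** We have $\Phi(t,\varepsilon,\Delta_k)\le t+t\varepsilon^{-1/2}\log(2/\mathrm{gap}_b)$, and likewise in Theorem 2.
2. **The rank and the accuracy decouple.** Since $\log(1+y)\le y$, it suffices to use
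$$O\Big(k+\sqrt{kb/\Delta_k}+\frac{b\log(n/\delta)}{\sqrt\varepsilon}\Big)$$
products. For $\lambda_i=2^{-i}$ the first two terms are $O(k)$. The corresponding term from (1) is of order $k^2/\sqrt\varepsilon$, and the conjectured one is of order $k/\sqrt\varepsilon$.
3. **Larger blocks cost only an additive term.** The value of $\Delta_k$ for block size $b$ is at least $b$ times its value for block size 1. Hence $b\Phi$ is at most twice its value at $b=1$, and only the term $b\varepsilon^{-1/2}\log(n/\delta)$ grows with $b$.

The rank assumption is harmless. Suppose $\operatorname{rank}A\le bt$ and no nonzero eigenvalue has multiplicity above $b$. Then $M\mathcal K_t=\operatorname{range}A$ almost surely. Indeed, if $G^\top u_j=e_{1+(j\bmod b)}$, this rank condition reduces to Vandermonde matrices with distinct nodes, so it holds for almost every $G$.

Our last result concerns square Krylov matrices. It is independent of the others.

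**Theorem 4.** *Let $k=bt$ with $t\ge2$. Let $\Lambda\in\mathbb R^{k\times k}$ be symmetric with eigenvalues $1\ge\lambda_1\ge\dots\ge\lambda_k\ge0$, and suppose $D=\min_{i\le k-b}(\lambda_i-\lambda_{i+b})>0$. Let $H\in\mathbb R^{k\times b}$ be standard Gaussian and $K=[H,\Lambda H,\dots,\Lambda^{t-1}H]$. With probability at least $1-\delta$,*
$$\sigma_{\min}(K)\ge\frac{\delta^2}{4k^2}\Big(\frac{D}{16k^2\sqrt b}\Big)^{t-1}.$$

Section 6 compares this with [1, Theorem 4.1] and [4]. It also shows that $\kappa$ cannot be removed from [1, Theorem 4.1], so that part of the conjecture is false.

### 1.3 Method

The vectors $g_j=G^\top u_j$ are independent standard Gaussians in $\mathbb R^b$, and
$$\mathcal K_q=\Big\{\sum_j \big(g_j^\top p(\lambda_j)\big)u_j:\ p\in\mathbb R[x]^b,\ \deg p<q\Big\}.\tag{2}$$
We therefore seek vector polynomials that satisfy $g_j^\top p_i(\lambda_j)=\delta_{ij}$ at the leading eigenvalues and are small on the rest of the spectrum. Interpolation also underlies [3, 4].

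We impose the interpolation conditions with Blaschke–Potapov products [8]. These are contractive $b\times b$ matrix functions with an explicit determinant. The median singular value of such a product is at least $|\det|^{2/b}$, which turns $k$ into $O(k/b)$. We combine this with the leave-one-out argument of random matrix theory. Very tight clusters are handled separately by scalar factors.

## 2. Two preliminary lemmas

The map $x(z)=(z+2+z^{-1})/4$ sends the unit circle onto $[0,1]$. The Chebyshev polynomials satisfy $2T_\nu(2x(z)-1)=z^\nu+z^{-\nu}$. Each $x>1$ can be written as
$$x=x(z)=\cosh^2(\omega/2),\qquad z=e^{-\omega},\qquad \omega=2\operatorname{arsinh}\sqrt{x-1}.$$
If $x\ge1+\gamma$ with $\gamma\in(0,1]$, then $\omega\ge\sqrt\gamma$.

Given points $x_j>1$ with parameters $z_j,\omega_j$, set
$$\beta_j(z)=\frac{z-z_j}{1-z_jz},\qquad \rho_{ij}=|\beta_j(z_i)|=\rho_{ji}.$$
The function $\beta_j$ has modulus 1 on the unit circle and at most 1 inside it. It is increasing on $(-1,1)$.

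**Lemma 5.** *If $d=|x_i-x_j|>0$, then*
$$\log(1/\rho_{ij})\le2\omega_i+2\log(1+\omega_i/\sqrt d).$$
*If also $x_j>x_i$, then $1/\rho_{ij}\ge1+\omega_i/\sqrt d$.*

*Proof.* Write $\rho=\rho_{ij}$, $\alpha=|\omega_i-\omega_j|/2$ and $\alpha'=\alpha+\min(\omega_i,\omega_j)$. Direct calculation gives $\rho=\sinh\alpha/\sinh\alpha'$ and $d=\sinh\alpha\sinh\alpha'$. Hence $\sinh\alpha=\sqrt{d\rho}$ and
$$1/\rho\le\cosh\omega_i+\sinh\omega_i\coth\alpha,$$
with equality if $x_j>x_i$.

Using $\coth\alpha\le1+1/\sinh\alpha$ and $\sinh\omega_i\le\omega_ie^{\omega_i}$, we get $1/\rho\le e^{\omega_i}(1+\omega_i/\sqrt{d\rho})$. Multiplying by $\sqrt\rho\le1$ gives $\rho^{-1/2}\le e^{\omega_i}(1+\omega_i/\sqrt d)$, which is the first claim. The second follows from the equality case and $\coth\alpha\ge1/\sqrt d$. ∎

The next construction is classical [8].

**Lemma 6.** *Given $(z_j,g_j)$ for $j$ in a finite set $J$, there is a real rational $b\times b$ matrix function $B$, depending only on these data, such that*
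$$\|B(z)\|\le1\ \ (|z|\le1),\qquad g_j^\top B(z_j)=0\ \ (j\in J),\qquad\det B=\prod_{j\in J}\beta_j.$$

*Proof.* Start from $B=I$. To add an index $j$, choose a real unit vector $w$ whose span contains $B(z_j)^\top g_j$. Multiply $B(z)$ on the right by $I-ww^\top+\beta_j(z)ww^\top$. This factor is a contraction on the disc and has determinant $\beta_j$. It enforces the new condition and preserves the earlier ones. ∎

All choices of vectors in this paper are made by fixed measurable rules.

## 3. Random vector interpolation

**Proposition 7.** *Let $b\le\ell$, $t=\lceil\ell/b\rceil$ and $\gamma\in(0,1]$. Let $x_1\ge\dots\ge x_\ell\ge1+\gamma$ satisfy $x_j-x_{j+b}\ge\Delta>0$ for $j\le\ell-b$. Let $g_1,\dots,g_\ell$ be independent standard Gaussians in $\mathbb R^b$. Suppose the integer $s$ satisfies*
$$s\ge6\Phi(t,\gamma,\Delta),\qquad a:=e^{-s\sqrt\gamma}\le\frac{\sqrt\gamma}{300\,\ell}.\tag{3}$$
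*With probability at least $1-2\ell a$, there are $p_1,\dots,p_\ell\in\mathbb R[x]^b$ of degree at most $35s$ with*
$$g_j^\top p_i(x_j)=\delta_{ij}\quad(i,j\le\ell),\qquad\max_{x\in[0,1]}\|p_i(x)\|\le a.$$

*Proof.* Put $a_i=z_i^s\le a$ and $S=35s$. Let $\mathcal F$ be the space of real rational functions $f$ with $b$ components such that $z^Sf(z)$ has no pole in the closed unit disc. Write $\|f\|_\infty=\max_{|z|=1}\|f(z)\|$. We first build approximate interpolants in $\mathcal F$ and then convert them to polynomials.

**Step 1: neighbourhoods.** Fix $i$. The quantity $\rho_{ij}$ is nondecreasing as $j$ moves away from $i$ in either direction. We can therefore list the indices as $j_0=i,j_1,\dots,j_{\ell-1}$ so that $\rho_{ij_\nu}$ is nondecreasing and every initial segment is an interval of integers. Define
$$N_i=\{j_0,\dots,j_{b-1}\},\qquad\Gamma_i=\sum_{r=1}^{t-1}\log(1/\rho_{ij_{rb}}).$$

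The points indexed by $j_0,\dots,j_{rb}$ have diameter at least $r\Delta$. One of them, say $x_j$, is thus at distance at least $r\Delta/2$ from $x_i$, and $\rho_{ij_{rb}}\ge\rho_{ij}$. By Lemma 5, Jensen's inequality and $\sum_{r\le t}r^{-1/2}\le2\sqrt t$,
$$\Gamma_i\le2t\omega_i+2t\log\Big(1+\frac{\sqrt8\,\omega_i}{\sqrt{t\Delta}}\Big)\le2t\omega_i+6t\log\Big(1+\frac{\omega_i}{\sqrt{t\Delta}}\Big).$$
For $c\ge0$ the function $\omega\mapsto\log(1+c\omega)/\omega$ is nonincreasing. Since $\omega_i\ge\sqrt\gamma$, we obtain $\Gamma_i\le6\Phi\omega_i\le s\omega_i$, that is, $e^{-\Gamma_i}\ge a_i$. Grouping $j_b,j_{b+1},\dots$ into consecutive blocks of $b$ now gives
$$\rho_{ij}\ge a_i\quad(j\notin N_i),\qquad\prod_{j\notin N_i}\rho_{ij}\ge a_i^{\,b}.\tag{4}$$

Let $h=\lceil b/2\rceil$, and call the multiples of $h$ in $\{1,\dots,\ell\}$ *marked*. Call $i$ *heavy* if $\rho_{ic}<a_i^{10}$ for some marked $c$ (possibly $c=i$), and *light* otherwise. This classification is deterministic. For each $i$ we construct a function $F_i$, bounded by 1 on the disc and **independent of $g_i$**.

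**Step 2: light indices.** Let $i$ be light. The set $N'=\{j:\rho_{ij}<a_i^{10}\}$ is an interval that contains $i$ and no marked index. Hence $m:=|N'|\le h-1\le b/2$.

Apply Lemma 6 to the complement of $N'$. By (4),
$$|\det B(z_i)|=\prod_{j\notin N'}\rho_{ij}\ge a_i^{10b}a_i^{b}.$$
All singular values of $B(z_i)$ are at most 1, so the $m$-th largest satisfies $\sigma_m^{\,b-m+1}\ge a_i^{11b}$. Thus $\sigma_m\ge a_i^{22}$.

The span of the top $m$ right singular vectors of $B(z_i)$ contains a unit vector $v$ satisfying the $m-1$ equations $g_j^\top B(z_j)v=0$, $j\in N'\setminus\{i\}$. Put $F_i=Bv$. Then
$$g_j^\top F_i(z_j)=0\ \text{ for all }j\ne i,\qquad\|F_i(z_i)\|\ge a_i^{22}.\tag{5}$$

**Step 3: heavy indices.** Let $i$ be heavy. Let $R_i$ consist of the marked indices outside $N_i$, together with the at most two indices adjacent to the interval $N_i$. Put $\phi_i=\prod_{c\in R_i}\beta_c$. We claim that
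$$|\phi_i(z_i)|\ge a_i^6,\qquad|\phi_i(z_j)|\le a_j^{10}\ \text{ for every heavy }j\notin N_i.\tag{6}$$

For the first bound, list the elements of $R_i$ on each side of $N_i$, moving outward. The first two on each side contribute at least $a_i$ each, by (4). Every later element $c$ is marked, and its predecessor in the list is the marked index at distance $h$. The $h$ indices $j$ after that predecessor, up to and including $c$, satisfy $\rho_{ij}\le\rho_{ic}$. These blocks of $h$ indices are disjoint and lie outside $N_i$. Therefore
$$|\phi_i(z_i)|\ge a_i^4\Big(\prod_{j\notin N_i}\rho_{ij}\Big)^{1/h}\ge a_i^{4+b/h}\ge a_i^6.$$

For the second bound, take a marked $c$ with $\rho_{jc}<a_j^{10}$. If $c\notin N_i$, then $c\in R_i$ and we are done. Otherwise, the index $c'\in R_i$ adjacent to $N_i$ on the side of $j$ lies between $c$ and $j$, possibly with $c'=j$. Then $\rho_{jc'}\le\rho_{jc}$. This proves (6).

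Choose a unit vector $v$ orthogonal to the $b-1$ vectors $g_j$ with $j\in N_i\setminus\{i\}$, and put $F_i=\phi_iv$.

**Step 4: the random event.** Conditionally on $F_i$, the number $g_i^\top F_i(z_i)$ is a centred Gaussian with standard deviation $\|F_i(z_i)\|$. Also $\Pr[\|g_i\|>1/a]\le ba^2\le a$ by Markov's inequality. So with probability at least $1-2\ell a$,
$$|g_i^\top F_i(z_i)|\ge a_i\|F_i(z_i)\|\quad\text{and}\quad\|g_i\|\le1/a\qquad\text{for all }i.$$
We assume this from now on.

**Step 5: approximate interpolants.** For light $i$, define
$$f_i(z)=\Big(\frac{z_i}z\Big)^{35s}\frac{F_i(z)}{g_i^\top F_i(z_i)}.$$
By (5), $g_j^\top f_i(z_j)=\delta_{ij}$ for all $j$, and $\|f_i\|_\infty\le a_i^{35-23}=a_i^{12}$.

For heavy $i$, first define
$$\tilde f_i(z)=\Big(\frac{z_i}z\Big)^{10s}\frac{F_i(z)}{g_i^\top F_i(z_i)}.$$
By (6), $\|\tilde f_i\|_\infty\le a_i^{10-7}\le a^3$, and for every $j$,
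$$|g_j^\top\tilde f_i(z_j)|\le a^2a_j^{-10}|\phi_i(z_j)|.$$
The value $g_j^\top\tilde f_i(z_j)$ equals $\delta_{ij}$ for $j\in N_i$. For heavy $j\notin N_i$ it has modulus at most $a^2$, again by (6). We remove the values at the light indices by setting
$$f_i=\tilde f_i-\sum_{j\text{ light}}\big(g_j^\top\tilde f_i(z_j)\big)f_j.$$
This leaves the values at heavy indices unchanged, and $\|f_i\|_\infty\le a^3+\sum_ja^2a_j^{2}\le2a^3$.

Thus, for all $i$ and $j$,
$$f_i\in\mathcal F,\qquad\|f_i\|_\infty\le2a^3,\qquad|g_j^\top f_i(z_j)-\delta_{ij}|\le a^2.\tag{7}$$

**Step 6: polynomials.** We apply the classical Faber transform. Expand $f_i(z)=\sum_{\nu\ge-S}c_\nu z^\nu$. The coefficients are real and satisfy $\|c_\nu\|\le2a^3$. Define a polynomial $\tilde p_i$ of degree at most $S$ by
$$\tilde p_i(x(z))=\sum_{\nu=1}^Sc_{-\nu}(z^{-\nu}+z^\nu).$$
Since $sa=se^{-s\sqrt\gamma}\le\gamma^{-1/2}$, condition (3) gives
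$$\max_{[0,1]}\|\tilde p_i\|\le140sa^3\le140a^2/\sqrt\gamma\le a/2.$$

The difference $\tilde p_i(x(z))-f_i(z)$ is analytic on the closed disc. By the maximum principle, its norm there is at most $142a^2/\sqrt\gamma$. Put $W_{ji}=g_j^\top\tilde p_i(x_j)$. By (7),
$$|W_{ji}-\delta_{ij}|\le a^2+142a/\sqrt\gamma\le\frac1{2\ell}.$$
Hence $W$ is invertible and $\|W^{-1}\|_{\ell_1\to\ell_1}\le2$. The polynomials $p_i=\sum_l(W^{-1})_{li}\,\tilde p_l$ have the required properties. ∎

## 4. Proof of the upper bounds

**Lemma 8.** *Let $b\le\ell$ and $\lambda_{\ell+1}=1$. Let $\gamma\in(0,1]$, and let $s,a$ satisfy (3) with $\Delta=\Delta_\ell>0$. Let $\Pi$ be the spectral projector of $M$ for the eigenvalues at most $1/(1+\gamma)$, and put $\eta=2\sqrt a$. With probability at least $1-3n^2a$, the space $\mathcal K_{70s+2}$ contains vectors $u_i+w_i$, $i\le\ell$, with $w_i\perp u_1,\dots,u_\ell$, such that*

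*(a) $\|\Pi w_i\|\le\eta$ for all $i\le\ell$;*

*(b) $\|w_i\|\le\eta/\lambda_i$ whenever $\lambda_i\ge1+\gamma$.*

*Proof.* Put $x_j=(1+\gamma)\lambda_j$ for all $j\le n$, and apply Proposition 7 to $x_1,\dots,x_\ell$. Assume also that $\|G\|_F^2\le1/a$, which fails with probability at most $nba$. Let $S=35s$. By (2), $\mathcal K_{S+1}$ contains $u_i+w_i$, where
$$w_i=\sum_{j>\ell}\big(g_j^\top p_i(x_j)\big)u_j.$$
Since $\Pi$ selects the indices with $x_j\le1$, we have $\|\Pi w_i\|\le a\|G\|_F\le\sqrt a$.

Let $\omega_*$ be the parameter of the point $1+\gamma$. The maximum principle, applied to the polynomial $z^Sp_i(x(z))$, gives $\|p_i\|\le ae^{S\omega_*}$ on $[0,1+\gamma]$. Hence $\|w_i\|\le\sqrt a\,e^{S\omega_*}$.

Let $\psi(\lambda)=\lambda T_S(2\lambda-1)$. Then $|\psi|\le1$ on $[0,1]$, and $\psi(\lambda_i)\ge\lambda_ie^{S\omega_*}/2$ when $\lambda_i\ge1+\gamma$. For these $i$, replace $u_i+w_i$ by $\psi(M)(u_i+w_i)/\psi(\lambda_i)\in\mathcal K_{2S+2}$. The new $w_i$ satisfies (b), and hence also (a). ∎

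The next lemma is deterministic. It plays the role of the analysis in [2].

**Lemma 9.** *Let $\lambda_{k+1}=1$, $\gamma=\varepsilon/4$ and $k^2\eta^2\le\gamma$. If $\mathcal K_q$ contains vectors $u_i+w_i$, $i\le k$, with the properties in Lemma 8 for $\ell=k$, then $\hat A$ is $\varepsilon$-accurate.*

*Proof.* Let $\theta_1\ge\dots\ge\theta_k$ be the top eigenvalues of $Z^\top MZ$, and let $Y=[y_1,\dots,y_k]$. Then $\hat A=YY^\top A$, $A^\top y_i=\sqrt{\theta_i}\,\hat v_i$ and $\theta_i\le\lambda_i$. Let $m\le k$ be the number of eigenvalues that are at least $1+\gamma$. Put $V_i=\operatorname{span}\{u_j+w_j:j\le i\}$.

*Left singular vectors.* Let $i\le m$ and $v=\sum_{j\le i}c_j(u_j+w_j)$ with $\|c\|=1$. Then $v^\top Mv\ge\lambda_i$, and $\|v\|^2\le1+k\eta^2/\lambda_i^2$ by (b). The Courant–Fischer theorem gives $\theta_i\ge\lambda_i-k\eta^2$. Therefore
$$\sum_{i\le m}(\lambda_i-\theta_i)\le\gamma.\tag{8}$$
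By (a), every $v\in V_k$ satisfies $\|\Pi v\|^2\le k\eta^2\|v\|^2$. So $\theta_k\ge(1-\gamma)/(1+\gamma)\ge1-2\gamma$. Together these bounds give $0\le\lambda_i-\theta_i\le3\gamma$ for all $i\le k$.

*Right singular vectors.* We have $\|A\hat v_i\|^2\ge(y_i^\top A\hat v_i)^2=\theta_i\ge\lambda_i-3\gamma$. For the upper bound, put $j=\min(i-1,m)$. Ky Fan's maximum principle for $A^\top A$, applied to $\hat v_1,\dots,\hat v_j,\hat v_i$, gives
$$\|A\hat v_i\|^2\le\lambda_{j+1}+\sum_{l\le j}(\lambda_l-\theta_l)\le\lambda_i+2\gamma.$$

*Spectral norm.* Let $y$ be a unit vector orthogonal to the columns of $Y$. Ky Fan's principle for $y_1,\dots,y_m,y$, together with (8), gives $y^\top My\le\lambda_{m+1}+\gamma$. So $\|A-\hat A\|_2^2\le1+2\gamma$.

*Frobenius norm.* Let $r\ge1$ be the number of $j>k$ with $\lambda_j>1/(1+\gamma)$. Then $\tau:=\sum_{j>k}\lambda_j\ge4r/5$. Let $P$ be the orthogonal projector onto $V_k$, and put $\pi_j=\|Pu_j\|^2$. We have
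$$\operatorname{tr}(P\Pi)\le k^2\eta^2\le\gamma,\qquad\sum_{j\le k}(1-\pi_j)=\sum_{j>k}\pi_j\le r+\gamma.$$
Since $\sum_{i\le k}\theta_i\ge\operatorname{tr}(PM)$,
$$\|A-\hat A\|_F^2-\tau=\sum_{j\le k}(\lambda_j-\theta_j)\le\sum_{j\le k}(\lambda_j-1)(1-\pi_j)+\sum_{j>k}(1-\lambda_j)\pi_j.$$
We split the right side into four groups.

- The indices $j\le m$ contribute at most $\gamma$, because $1-\pi_j\le\|w_j\|^2$.
- The indices $m<j\le k$ contribute at most $\gamma(r+\gamma)$.
- The next $r$ indices contribute at most $\gamma r$.
- The remaining indices contribute at most $\operatorname{tr}(P\Pi)\le\gamma$.

The total is at most $5\gamma r\le2\varepsilon\tau$. Hence $\|A-\hat A\|_F^2\le(1+\varepsilon)^2\tau$. ∎

**Proof of Theorems 1 and 2.** For Theorem 1, take $\ell=k$ and $\gamma=\varepsilon/4$. For Theorem 2, take the given $\ell$ and $\gamma$. Set
$$s=\Big\lceil6\Phi(\lceil\ell/b\rceil,\gamma,\Delta_\ell)+\gamma^{-1/2}\log\frac{300n^2}{\gamma\varepsilon\delta}\Big\rceil.$$
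Then $a\le\gamma\varepsilon\delta/(300n^2)$. So (3) holds, $3n^2a\le\delta$, and $k^2\eta^2\le\varepsilon/4$. Scale $A$ so that $\lambda_{\ell+1}=1$, and apply Lemma 8.

In Theorem 1, Lemma 9 now applies directly. In Theorem 2, property (b) holds for every $i\le k$. In scale-free form it gives
$$\|w_i\|\le\eta\lambda_{\ell+1}/\lambda_i\le\eta\lambda_{k+1}/\lambda_i\le\eta,$$
so Lemma 9 applies after rescaling to $\lambda_{k+1}=1$. In both cases, RBKI is $\varepsilon$-accurate with probability at least $1-\delta$ for every $q\ge70s+2$.

It remains to simplify this bound. Note that $\Phi(t,\varepsilon/4,\Delta)\le2\Phi(t,\varepsilon,\Delta)$. If $\gamma\ge n^{-2}$, the logarithm in the definition of $s$ is $O(\log(n/\delta))$ in Theorem 1 and $O(\log(n/(\varepsilon\delta)))$ in Theorem 2, as required. If $\gamma<n^{-2}$, the hypothesis of either theorem forces $q\ge n$. Then $\mathcal K_q\supseteq\mathcal K_{70s+2}$ by the Cayley–Hamilton theorem, and the conclusion holds again. ∎

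## 5. Proof of the lower bound

**The matrix.** Put $\mu_r=1+5\varepsilon+r\Delta$ and $N=\lfloor\sqrt{n/2}\rfloor$. Let $\xi_1,\dots,\xi_N\in(0,1)$ be the zeros of $T_N(2x-1)$. Take $A=M^{1/2}$, where $M$ has the following eigenvalues:

- each of $\mu_1,\dots,\mu_{t-1}$ with multiplicity $b$;
- $\mu_0$ with multiplicity $k-(t-1)b\in[1,b]$;
- the value 1 once, each $\xi_\nu$ with multiplicity $N$, and otherwise 0.

Then $\lambda_k=\mu_0$, $\lambda_{k+1}=1$ and $\Delta_k=\Delta$. For large $C$, the assumption on $n$ ensures that $k+1+N^2\le n$ and
$$N\ge16b,\qquad Ne^{-N/32}\le0.01,\qquad N\ge\Phi+\frac{\log n}{\sqrt\varepsilon},\qquad\frac{\varepsilon^{3/2}N^2}{4000\,b}\ge\sqrt n.\tag{9}$$

**The random event.** For each eigenvalue, form the matrix whose rows are the corresponding vectors $g_j^\top$. With probability at least $0.98$, all of the following hold:

- the $b\times b$ matrices for $\mu_1,\dots,\mu_{t-1}$ are invertible;
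- $\|g_k\|^2\le100b$;
- the $N\times b$ matrix for each $\xi_\nu$ has smallest singular value at least $\sqrt N/2$.

The last item uses the bound $\Pr[\sigma_{\min}\le\sqrt N-\sqrt b-u]\le e^{-u^2/2}$ for an $N\times b$ standard Gaussian matrix [9, Theorem II.13], with $u=\sqrt N/4$.

Work on this event. Suppose $\|A-\hat A\|_2\le1+\varepsilon$ for some $q\le N$. By (9), it suffices to prove that $21q\ge\Phi+\varepsilon^{-1/2}\log n$.

**A test vector.** The matrix $E=M-(1+4\varepsilon)I$ is invertible and has exactly $n-k$ negative eigenvalues. The columns of $\hat A$ lie in $\mathcal K_q$, and $(1+\varepsilon)^2<1+4\varepsilon$. So $E$ is negative definite on $\mathcal K_q^\perp$.

Let $V=\mathcal K_q\cap\{u_1,\dots,u_{k-1}\}^\perp$, so that $\dim V\ge\dim\mathcal K_q-k+1$. Suppose $E^{-1}$ were negative definite on $V$ (this includes the case $V=\{0\}$). Then $E$ would be negative definite on $E^{-1}V$, which is $E$-orthogonal to $\mathcal K_q^\perp$. Thus $E$ would be negative definite on their direct sum, of dimension at least $n-k+1$. This is impossible.

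Hence there is a nonzero $v\in V$ with $v^\top E^{-1}v\ge0$. Writing $v_j=u_j^\top v$, we get
$$\frac{v_k^2}\varepsilon\ge\frac15\sum_{j>k}v_j^2.\tag{10}$$

By (2), $v_j=g_j^\top p(\lambda_j)$ for a nonzero vector polynomial $p$ of degree less than $q$. Since $v_1=\dots=v_{k-1}=0$, we have $p(\mu_r)=0$ for $1\le r\le t-1$. In particular, $q\ge t$.

**Two estimates for $v_k$.** Let $F(z)=z^{q-1}p(x(z))$, which is a polynomial. Let $\|F\|_2^2>0$ be the mean of $\|F(z)\|^2$ over the unit circle. Gauss–Chebyshev quadrature is exact in degree at most $2N-1$, so $\sum_\nu\|p(\xi_\nu)\|^2=N\|F\|_2^2$. By (10),
$$v_k^2\ge\frac{\varepsilon N^2}{20}\|F\|_2^2.\tag{11}$$

Now let $z_r,\omega_r,\beta_r$ be the parameters of $\mu_r$ from Section 2. Then $\sqrt\varepsilon\le\omega_0\le5\sqrt\varepsilon$ and $1-z_0^2\ge\sqrt\varepsilon/2$. By Lemma 5 and $t\ge2$,
$$\Gamma:=\sum_{r=1}^{t-1}\log\frac1{|\beta_r(z_0)|}\ge\frac t2\log\Big(1+\sqrt{\frac\varepsilon{t\Delta}}\Big).$$
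The function $F/(\beta_1\cdots\beta_{t-1})$ is analytic on the closed disc and has the same norm as $F$ on the circle. The Cauchy–Schwarz inequality for its Taylor series gives $\|F(z_0)\|^2\le e^{-2\Gamma}\|F\|_2^2/(1-z_0^2)$. Therefore
$$v_k^2\le100b\,\|p(\mu_0)\|^2\le\frac{200b}{\sqrt\varepsilon}\,e^{2q\omega_0-2\Gamma}\|F\|_2^2.\tag{12}$$

Combining (9), (11) and (12) gives $e^{2q\omega_0-2\Gamma}\ge\sqrt n$. Hence
$$5\sqrt\varepsilon\,q\ge\frac t2\log\Big(1+\sqrt{\frac\varepsilon{t\Delta}}\Big)+\frac14\log n.$$
So $20q\ge\Phi-t+\varepsilon^{-1/2}\log n$. Adding $q\ge t$ proves Theorem 3. ∎

## 6. Square block Krylov matrices

**Proof of Theorem 4.** By rotation invariance we may take $\Lambda$ diagonal. Let $g_j^\top$ be the rows of $H$. For a vector polynomial $p$, let $|p|$ be the sum of the Euclidean norms of its coefficients.

For each $J\subseteq\{1,\dots,k\}$ of size $rb$ and each $i\in J$, we construct $p_i^J$ of degree less than $r$ with $g_j^\top p_i^J(\lambda_j)=\delta_{ij}$ for all $j\in J$. It will depend only on $(g_j)_{j\in J}$. We use induction on $r$.

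Let $N\subseteq J$ consist of $i$ and the $b-1$ other indices whose eigenvalues are nearest to $\lambda_i$. Put $J'=J\setminus N$. Any $b+1$ eigenvalues have diameter at least $D$, so $|\lambda_j-\lambda_i|\ge D/2$ for $j\in J'$. Define
$$P(x)=I-\sum_{j\in J'}\frac{x-\lambda_i}{\lambda_j-\lambda_i}\,p_j^{J'}(x)\,g_j^\top,$$
where the sum is empty if $r=1$. Then $P(\lambda_i)=I$, and $g_j^\top P(\lambda_j)=0$ for $j\in J'$.

Choose a unit vector $v$ with $g_j^\top P(\lambda_j)v=0$ for the $b-1$ indices $j\in N\setminus\{i\}$. Set $p_i^J=Pv/(g_i^\top v)$. Then
$$|p_i^J|\le\frac{X_i^J}{|g_i^\top v|},\qquad X_i^J:=1+\frac4D\sum_{j\in J'}\|g_j\|\,|p_j^{J'}|.$$
The pair $(X_i^J,v)$ is independent of $g_i$. In particular, $g_i^\top v\ne0$ almost surely.

For a standard Gaussian $g\in\mathbb R^b$ and a fixed unit vector $v$, a direct integration gives $\mathbb E|g^\top v|^{-1/2}<2$. The norm and direction of $g$ are independent, and $\mathbb E\|g\|^{-1/2}\ge b^{-1/4}$ by Jensen's inequality. Hence
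$$\mathbb E\big(\|g\|/|g^\top v|\big)^{1/2}\le2b^{1/4}.$$

Let $m_r\ge1$ be the maximum of $\mathbb E(X_i^J)^{1/2}$ over $|J|=rb$ and $i\in J$. Then $m_1=1$. Subadditivity of the square root gives
$$m_r\le1+4(k-1)b^{1/4}D^{-1/2}m_{r-1}\le4kb^{1/4}D^{-1/2}m_{r-1}.$$

For $J=\{1,\dots,k\}$, the coefficient vectors of the $p_i^J$ are the columns of $K^{-1}$. So $\|K^{-1}\|\le\sum_i|p_i^J|$, and $\mathbb E\|K^{-1}\|^{1/2}\le2km_t$. By Markov's inequality, with probability at least $1-\delta$,
$$\|K^{-1}\|\le\frac{4k^2m_t^2}{\delta^2}\le\frac{4k^2}{\delta^2}\Big(\frac{16k^2\sqrt b}D\Big)^{t-1}.\qquad∎$$

**Comparison with [1].** Let $\lambda_1=1$ and $d_1=\mathrm{gap}_1/\kappa$. Theorem 4.1 of [1] gives the lower bound $c\,\delta^5k^{-15}(d_1/6)^{6(t-1)}$ for an absolute constant $c$. Since $D\ge bd_1$ and $d_1\le2/k$, our bound is at least $\delta^2(4k^2)^{-1}(d_1/4)^{3(t-1)}$. It also remains positive when eigenvalues have multiplicity up to $b$.

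**Comparison with [4].** Suppose a symmetric matrix $M$ has spectrum in $[0,1]$. Suppose $bt$ target eigenvalues form $t$ groups of size $b$, at mutual distance at least $D$. Then any $b+1$ of them have diameter at least $D$, so Theorem 4 applies to the restriction of $M$ to the target eigenspace. The tangent of the largest angle between that eigenspace and $\mathcal K_t$ is at most $\sqrt t\,\|G\|_F/\sigma_{\min}(K)$. With probability $1-\delta$ it is therefore at most $c(n,b,t,\delta)\,D^{1-t}$. This is the gap dependence in Shao's structural bound, without its uncontrolled random factors.

**The power $D^{t-1}$ is optimal.** Take the eigenvalues $1-rD$ for $0\le r<t$, each with multiplicity $b$. Testing $K$ on the coefficients of $(x-1)^{t-1}e_1$ gives $\sigma_{\min}(K)\le(tD)^{t-1}\|He_1\|$. We do not claim that the powers of $k$ and $b$ in Theorem 4 are optimal.

**Relative gaps alone cannot bound $\sigma_{\min}(K)$.** Take $b=1$ and the eigenvalues $1,\zeta,\zeta/2$ with $0<\zeta\le1/2$. Then $\mathrm{gap}_1=1/2$, but $\sigma_{\min}(K)\to0$ as $\zeta\to0$ for every $H$. So $\kappa$ cannot be deleted from [1, Theorem 4.1], although Theorems 1 and 2 remove it from the convergence bounds.
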